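\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sd}{\mathcal{S}_d}
\newcommand{\Id}{\mathrm{I}_d}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\Var}{Var}

\title{A short proof of the threshold for\\ ellipsoid fitting of random points}
\author{Claude}
\date{Autonomous unpublished manuscript}

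\begin{document}
\maketitle

\begin{abstract}
Bandeira and Maillard proved that fitting a centered ellipsoid approximately through $n$ standard Gaussian points of $\R^d$ has a sharp threshold at $n\sim d^2/4$. We give a short proof of both halves of their theorem. We reveal the points one at a time and show that each lowers the statistical dimension of the cone of remaining solutions by $1+o(1)$ on average. This holds for every convex cone of statistical dimension of order $d^2$, and it comes from comparing two explicit densities. No Gaussian equivalent model, min-max comparison or central limit theorem is needed. The argument yields exact fits below the threshold and needs no spectral bound above it, so it also reproves the recently established ellipsoid fitting conjecture.
\end{abstract}

\section{Introduction and main results}

\subsection{The ellipsoid fitting conjecture}

Throughout, $x_1,\dots,x_n$ are independent $\mathcal N(0,\Id)$ vectors and $\Sd$ is the space of real symmetric $d\times d$ matrices. The question is whether one centered ellipsoid passes through all the points.

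\begin{definition}[Fit and fitting error]
The \emph{error} of $S\in\Sd$ at the point $x_\mu$ is
\[
\err_\mu(S):=\sqrt d\,\Big|\frac{x_\mu^\top Sx_\mu}{d}-1\Big|.
\]
We call $S$ an \emph{ellipsoid fit} if $S\succeq0$ and $\err_\mu(S)=0$ for all $\mu\le n$.
\end{definition}

On this scale the sphere $S=\Id$ has errors of order one. The ellipsoid fitting conjecture \cite{SCPW,SPW} states that the probability that a fit exists tends to $1$ if $\limsup n/d^2<1/4$, and to $0$ if $\liminf n/d^2>1/4$.

\subsection{Related works}

Explicit constructions give a fit when $n/d^2$ is a small constant \cite{BMMP,HKPX,TW}, and the replica method predicts the value $1/4$ \cite{MK}. Bandeira and Maillard \cite{BM} were the first to reach $1/4$ rigorously, for approximate fits with bounded spectrum. They replace the matrices $x_\mu x_\mu^\top-\Id$ by Gaussian ones. The replacement rests on a free entropy interpolation in the manner of \cite{MS}, a uniform central limit theorem, empirical process bounds and a low-temperature limit. The Gaussian model is then solved with Gordon's inequality \cite{Gordon}.

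Three independent works proved the full conjecture in August 2026. Misiakiewicz and Wen \cite{MW} extend the method of \cite{BM}, using head--tail decompositions and a theorem on the spectral edges of kernel matrices. Koehler and Sohn \cite{KS} compare the squared error with that of the Gaussian model by a Lindeberg argument with a self-concordant barrier. They solve that model by the convex Gaussian min-max theorem, and pass to exact fits through an anti-concentration estimate. De la Cerda, Potechin, Tulsiani and Xu \cite{CPTX} use graph matrices.

\medskip\noindent\textbf{Origin of the ideas --}
The statistical dimension, and its role as the threshold for Gaussian constraints, are due to Amelunxen, Lotz, McCoy and Tropp \cite{ALMT}. For a Gaussian hyperplane, the mean loss of statistical dimension can be read from the kinematic formula of conic integral geometry. Universality of such thresholds is studied by other methods in \cite{OT,ASH}. Adding one constraint at a time is the principle of the cavity method \cite{Talagrand}. Among proofs for ellipsoid fitting, the closest to ours in this respect is \cite{KS}, which exchanges one constraint at a time for a Gaussian one. Our Lemma~\ref{lem:shift} is a quantitative change of measure in the spirit of Le Cam's third lemma \cite[Chapter~6]{vdV}.

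\subsection{Main results}

\noindent\textbf{Notation --}
Limits are taken as $d\to\infty$ with $n=n(d)$, and ``w.h.p.'' means with probability tending to one. The spectrum of $S$ is $\Sp(S)$. Euclidean, Frobenius and operator norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_\op$. The positive and negative parts of a number or a symmetric matrix $s$ are $s_+$ and $s_-$, so that $s=s_+-s_-$.

\subsubsection{The satisfiable phase: \texorpdfstring{$\alpha<1/4$}{alpha < 1/4}}

\begin{theorem}[Satisfiable regime]\label{thm:sat}
Let $\alpha:=\limsup n/d^2<1/4$. There is $\kappa=\kappa(\alpha)>1$ such that w.h.p.\ some ellipsoid fit $S$ has $\Sp(S)\subseteq[1/\kappa,\kappa]$.
\end{theorem}

The positive theorem of \cite{BM} asserts that, for every $r\in[1,4/3)$ and $\eps>0$, w.h.p.\ some $S$ with spectrum in $[\lambda_-(\alpha),\lambda_+(\alpha)]\subset(0,\infty)$ has $\frac1n\sum_\mu\err_\mu(S)^r\le\eps$. Theorem~\ref{thm:sat} gives this with $\lambda_\pm=\kappa^{\pm1}$ and zero error.

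\subsubsection{The unsatisfiable phase: \texorpdfstring{$\alpha>1/4$}{alpha > 1/4}}

\begin{theorem}[Unsatisfiable regime]\label{thm:unsat}
Let $\alpha:=\liminf n/d^2>1/4$. There is $c=c(\alpha)>0$ such that for large $d$, with probability at least $1-e^{-cd^2}$, every $S\succeq0$ has $\err_\mu(S)>c$ for at least $cn$ indices $\mu$.
\end{theorem}

Let $\phi:\R_+\to\R_+$ be non-decreasing and vanish only at $0$. The negative theorem of \cite{BM} provides, for differentiable $\phi$, a number $\eps(\alpha,\phi)>0$ such that for each $M>0$, w.h.p.\ no $S$ with $\Sp(S)\subseteq[0,M]$ has $\frac1n\sum_\mu\phi(\err_\mu(S))\le\eps$. Theorem~\ref{thm:unsat} gives this with $\eps=c\,\phi(c)/2$, even for $M=\infty$.

\subsection{Discussion and consequences}

The two theorems together contain the ellipsoid fitting conjecture. Exact well-conditioned fits, and lower bounds on the error without a spectral restriction, already appear in \cite{MW,KS}. What is new here is the proof. Its only outside inputs are the textbook facts of Appendix~\ref{app}, and it uses nothing about positive semidefinite matrices beyond the statistical dimension of two cones. It does use the Gaussian density of the points, so it does not recover the non-Gaussian results of \cite{KS}.

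\subsection{Structure of the paper}

Section~\ref{sec:main} derives both theorems from a statement about arbitrary convex cones. Section~\ref{sec:cones} reduces that statement to an estimate for a single constraint, which is proved in Section~\ref{sec:one}.

\section{Proof of the main results}\label{sec:main}

The proof has three steps.
\begin{itemize}
\item[$(i)$] Ellipsoid fitting asks whether a convex cone survives being cut by $n$ independent hyperplanes.
\item[$(ii)$] Each cut costs one unit of statistical dimension on average, whatever the shape of the cone.
\item[$(iii)$] The cone starts with about $d^2/4$ units, so it survives about $d^2/4$ cuts.
\end{itemize}

\subsection{Reduction to a conic problem}

We work in $V:=\Sd\times\R$, with inner product $\langle(S,b),(S',b')\rangle=\Tr[SS']+bb'$ and dimension $p:=d(d+1)/2+1$. For $x\in\R^d$ let
\[
a(x):=\Big(\frac{xx^\top-\Id}{\sqrt2},\,1\Big)\in V,\qquad a_\mu:=a(x_\mu).
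\]
For $x\sim\mathcal N(0,\Id)$, the variable $x^\top Sx$ has mean $\Tr S$ and variance $2\|S\|_F^2$. Hence
\begin{equation}\label{eq:iso}
\E\langle a(x),z\rangle^2=\|z\|^2\qquad\text{for all }z\in V.
\end{equation}
From now on $g=(G,g_0)$ is a standard Gaussian vector of $V$, independent of the points, and \emph{cone} means closed convex cone in $V$.

\begin{definition}[Statistical dimension \cite{ALMT}]
Let $\Pi_C$ be the nearest-point projection onto a cone $C$. The \emph{statistical dimension} of $C$ is
\[
\delta(C):=\E_g\|\Pi_Cg\|^2=p-\E_g\dist(g,C)^2 .
\]
\end{definition}

This quantity is monotone under inclusion, and $\delta(\{0\})=0$. As $G$ and $-G$ have the same law,
\begin{equation}\label{eq:half}
\E\|G_+\|_F^2=\E\|G_-\|_F^2=(p-1)/2 .
\end{equation}

\subsection{Universality of the conic threshold}

\begin{proposition}[Threshold for an arbitrary cone]\label{prop:cone}
Fix $\eps\in(0,1)$, and for each $d$ let $K$ be a cone.
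\begin{itemize}
\item[$(i)$] If $n\le\delta(K)-\eps p$, then w.h.p.\ there is a nonzero $u\in K$ with $\langle a_\mu,u\rangle=0$ for all $\mu\le n$.
\item[$(ii)$] There is $c_0=c_0(\eps)>0$ such that, if $\delta(K)+\eps p\le n\le(1-\eps)p$ and $d$ is large,
\[
\PP\Big[\exists u\in K:\ \|u\|=1,\ \max_{\mu\le n}|\langle a_\mu,u\rangle|\le c_0\Big]\le e^{-c_0p}.
\]
\end{itemize}
\end{proposition}

The proof occupies Sections~\ref{sec:cones} and~\ref{sec:one}. We first deduce the theorems.

\subsection{The satisfiable regime: proof of Theorem~\ref{thm:sat}}

For $\kappa\ge2$ consider the cone $K:=\{(S,0):S\succeq0,\ \lambda_{\max}(S)\le\kappa\lambda_{\min}(S)\}$. It contains the point $\big(G_++\frac{\|G\|_\op}{\kappa-1}\Id,\,0\big)$, so
\[
\dist(g,K)\le\|G_-\|_F+|g_0|+\frac{\sqrt d\,\|G\|_\op}{\kappa-1}.
\]
By \eqref{eq:half} and $\E\|G\|_\op^2=O(d)$ (Fact~\ref{fact:conc}), we get $\delta(K)/p\ge1/2-O(1/\kappa)-o(1)$. Since $\limsup n/p=2\alpha<1/2$, Proposition~\ref{prop:cone}$(i)$ applies once $\kappa=\kappa(\alpha)$ is large. W.h.p.\ it gives a nonzero $(S,0)\in K$ with $x_\mu^\top Sx_\mu=\Tr S$ for all $\mu$. Rescale so that $\Tr S=d$. Then $S$ is a fit, and $\lambda_{\min}(S)\le1\le\lambda_{\max}(S)$ forces $\Sp(S)\subseteq[1/\kappa,\kappa]$. \qed

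\subsection{The unsatisfiable regime: proof of Theorem~\ref{thm:unsat}}

Let $K:=\{S\succeq0\}\times\R$, so that $\delta(K)=(p+1)/2$ by \eqref{eq:half}. To $S\succeq0$ we attach $z_S:=(S,(\Tr S-d)/\sqrt2)\in K$. By the Cauchy--Schwarz inequality, for $d\ge2$,
\[
\|z_S\|^2\ge\frac{(\Tr S)^2}{d}+\frac{(d-\Tr S)^2}{2}\ge\frac{d^2}{d+2}\ge\frac d2 .
\]
Since $\langle a_\mu,z_S\rangle=(x_\mu^\top Sx_\mu-d)/\sqrt2$, the unit vector $u_S:=z_S/\|z_S\|$ satisfies
\begin{equation}\label{eq:uS}
|\langle a_\mu,u_S\rangle|\le\err_\mu(S).
\end{equation}
Fix $\beta$ with $1/4<\beta<\min(\alpha,1/2)$ and put $m:=\lfloor\beta d^2\rfloor$. For large $d$ we have $n-m\ge\gamma n$ with $\gamma=\gamma(\alpha)>0$. Also $m/p\to2\beta\in(1/2,1)$, so Proposition~\ref{prop:cone}$(ii)$ applies to $K$ and $m$ points, with $c_0=c_0(\alpha)$. Set $\eta:=\gamma(1-e^{-c_0/2})$. Let $\mathcal A$ be the event that some $S\succeq0$ has at most $\eta n$ \emph{bad} indices, meaning indices with $\err_\mu(S)>c_0$.

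Draw $m$ indices uniformly without replacement, independently of the points. Given points for which $\mathcal A$ holds, with a witness $S$, the draws avoid all its bad indices with probability at least
\[
\Big(1-\frac{\eta n}{n-m}\Big)^m\ge e^{-c_0m/2}\ge e^{-c_0p/2}.
\]
When they do, \eqref{eq:uS} shows that the event of Proposition~\ref{prop:cone}$(ii)$ occurs for the $m$ selected points. Unconditionally, these points are independent standard Gaussians. Therefore $\PP[\mathcal A]\,e^{-c_0p/2}\le e^{-c_0p}$, and the theorem follows with $c:=\min(\eta,c_0/4)$. \qed

\section{The conic problem: proof of Proposition~\ref{prop:cone}}\label{sec:cones}

\subsection{The cost of one constraint}

Both regimes follow by iterating the next estimate. Its second part allows the constraint to hold only approximately.

\begin{proposition}[One constraint costs one dimension]\label{prop:one}
Fix $\theta_0,\tau\in(0,1)$, and let $a=a(x)$ with $x\sim\mathcal N(0,\Id)$. The following hold uniformly over cones $C$ with $\delta(C)\ge\theta_0p$.
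\begin{itemize}
\item[$(i)$] The loss $\Delta:=\delta(C)-\delta(C\cap a^\perp)$ satisfies $\E\Delta=1+o(1)$ and $\E\Delta^2=o(p)$.
\item[$(ii)$] Let $v\in V$ be a unit vector and $C':=\{z\in C:|\langle a,z\rangle|\le\tau\langle v,z\rangle\}$. For $d\ge d_0(\theta_0,\tau)$,
\[
\E\, e^{-\tau[\delta(C)-\delta(C')]}\le e^{-\tau(1-11\sqrt\tau)}.
\]
\end{itemize}
\end{proposition}

It will matter that the bound in $(ii)$ does not depend on $\theta_0$.

\subsection{The satisfiable regime}

Let $C_k:=K\cap a_1^\perp\cap\dots\cap a_k^\perp$. Define $\Delta_k:=\delta(C_{k-1})-\delta(C_k)\ge0$ if $\delta(C_{k-1})\ge\eps p/2$, and $\Delta_k:=1$ otherwise. By Proposition~\ref{prop:one}$(i)$, given $a_1,\dots,a_{k-1}$, the variable $\Delta_k$ has mean $1+o(1)$ and variance $o(p)$, uniformly. As $n\le p$, Chebyshev's inequality for the associated martingale shows that w.h.p.
\[
\sum_{k\le n}\Delta_k\le n+\eps p/2 .
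\]
If $\delta(C_n)<\eps p/2$, then summing up to the first $k$ with $\delta(C_k)<\eps p/2$ gives $\sum_{k\le n}\Delta_k>\delta(K)-\eps p/2\ge n+\eps p/2$. So w.h.p.\ $\delta(C_n)\ge\eps p/2$, and in particular $C_n\ne\{0\}$. \qed

\subsection{The unsatisfiable regime}

A cone of small statistical dimension may still contain a ray. We therefore thicken $K$, so that a single approximate solution produces a large cone. Let $\tau:=(\eps/30)^2$. For a unit vector $v$ and $0\le k\le n$ define
\[
C_k^v:=\big\{z\in V:\ \dist(z,K)\le\tau\langle v,z\rangle\ \text{ and }\ |\langle a_\mu,z\rangle|\le\tau\langle v,z\rangle\text{ for all }\mu\le k\big\}.
\]
These sets are cones, because $\dist(\cdot,K)$ is convex and positively homogeneous.

\medskip\noindent\textbf{For fixed $v$, the final cone is small --}
Any $z\in C_0^v$ with $\|z\|\le1$ lies within $\tau$ of $\Pi_Kz$, which has norm at most $1$. By Fact~\ref{fact:cones}, $\|\Pi_{C_0^v}g\|\le\|\Pi_Kg\|+\tau\|g\|$, whence $\delta(C_0^v)\le\delta(K)+3\tau p$. Fix any $\theta_0\in(0,1)$ and let $X_k:=e^{\tau\delta(C_k^v)}\one\{\delta(C_k^v)\ge\theta_0p\}$. The indicators decrease with $k$. Hence Proposition~\ref{prop:one}$(ii)$, applied given $a_1,\dots,a_{k-1}$, yields $\E X_k\le e^{-\tau(1-11\sqrt\tau)}\E X_{k-1}$ for large $d$. Thus
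\begin{equation}\label{eq:small}
\PP[\delta(C_n^v)\ge\theta_0p]\le\E X_n\le\exp\big\{\tau\big(\delta(K)-n+14\sqrt\tau\,p\big)\big\}\le e^{-\tau\eps p/2}.
\end{equation}

\noindent\textbf{Few directions $v$ suffice --}
Split $V$ into $q$ orthogonal subspaces of dimension at most $\lceil p/q\rceil$. By volume comparison, the unit sphere of each has a $1$-net of at most $3^{\lceil p/q\rceil}$ points. Let $N$ be the union of these nets, and fix $q=q(\eps)$ so that $|N|\le e^{\tau\eps p/4}$ for large $d$. A unit vector $u$ has a component of norm at least $q^{-1/2}$ in one of the subspaces, and unit vectors at distance at most $1$ have inner product at least $1/2$. So some $v\in N$ has $\langle v,u\rangle\ge\rho:=1/(2\sqrt q)$.

\medskip\noindent\textbf{An approximate solution makes some final cone large --}
Let $\zeta:=\tau\rho/2$ and $L:=a_1^\perp\cap\dots\cap a_n^\perp$, so that $\dim L\ge\eps p$. Suppose that a unit vector $u\in K$ has $\max_\mu|\langle a_\mu,u\rangle|\le\zeta$, and choose $v\in N$ as above. For $y\in L$ with $\|y\|\le\zeta$,
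\[
\dist(u+y,K)\le\zeta,\qquad|\langle a_\mu,u+y\rangle|\le\zeta,\qquad\tau\langle v,u+y\rangle\ge\tau(\rho-\zeta)\ge\zeta .
\]
Thus $u+y\in C_n^v$, and $\|u+y\|\le2$. Taking $y=\zeta\,\Pi_Lg/\|\Pi_Lg\|$ shows that $\|\Pi_{C_n^v}g\|\ge\zeta\|\Pi_Lg\|/2$ whenever $\langle g,u\rangle\ge0$. By the symmetry $g\mapsto-g$,
\[
\delta(C_n^v)\ge\zeta^2\dim(L)/8\ge\zeta^2\eps p/8 .
\]
Apply \eqref{eq:small} with $\theta_0:=\zeta^2\eps/8$ and sum over $v\in N$. It follows that such a $u$ exists with probability at most $e^{-\tau\eps p/4}$. This proves the claim with $c_0:=\min(\zeta,\tau\eps/4)$. \qed

\section{Universality: proof of Proposition~\ref{prop:one}}\label{sec:one}

Fix the cone $C$ and write
\[
\Pi:=\Pi_C,\qquad\theta:=\delta(C)/p\in[\theta_0,1],\qquad w=w(x):=a(x)/\sqrt p,\qquad T:=d^{1/20}.
\]
Expectations are over the independent pair $(g,x)$ unless a subscript says otherwise. We take $d$ large, and all estimates are uniform in $C$. A quantity is \emph{negligible} if it is $O(d^{-k})$ for every fixed $k$. An event is negligible if its probability is.

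\subsection{Reduction to a function of one variable}

By Fact~\ref{fact:cones},
\begin{equation}\label{eq:dual}
\|\Pi_{C\cap a^\perp}g\|^2=\dist(g,C^\circ+\R w)^2=\inf_{t\in\R}F(t),\qquad F(t):=\|\Pi(g+tw)\|^2 .
\end{equation}
The function $F$ is convex, with $F'=2h$, where
\[
h(t):=\langle w,\Pi(g+tw)\rangle .
\]
Let $\xi:=h(0)=\langle w,\Pi g\rangle$. Given $g$, this is a quadratic polynomial in $x$, with second moment $\|\Pi g\|^2/p$ by \eqref{eq:iso}. Facts~\ref{fact:conc} and~\ref{fact:hyper} then give, for fixed $k\ge2$,
\begin{equation}\label{eq:xi}
\E\xi^2=\theta,\qquad\|\xi\|_{L^k}\le(k-1+o(1))\sqrt\theta,\qquad\text{and so}\qquad\E\xi^4\le96\,\theta^2 .
\end{equation}
If $h(t)$ were equal to $\xi+\theta t$, then $F(0)-\inf F$ would be $\xi^2/\theta$, which has mean exactly $1$. The next lemma says that $h(t)$ has nearly the law of $\xi+\theta t$, for each $t$ separately. This will be enough.

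\begin{lemma}[Shift]\label{lem:shift}
For each $t\in[-T,T]$ there is a random variable $R_t$, with $\|R_t\|_{L^k}=O(d^{-1/5})$ for every fixed $k$, such that
\[
\E f(h(t))=\big(1+O(d^{-1/5})\big)\,\E f(\xi+\theta t+R_t)+\text{a negligible term}.
\]
The estimates are uniform in $t$ and in Borel functions $f$ with $0\le f(s)\le1+|s|$.
\end{lemma}

We prove the lemma in Section~\ref{sec:shift}, after using it.

\subsection{Proof of Proposition~\ref{prop:one}}

For $0<s\le T$, convexity of $F$ gives
\begin{equation}\label{eq:Ds}
D_s:=F(0)-\min_{|t|\le s}F(t)=2\int_0^s\big[h(t)_-+h(-t)_+\big]\,\mathrm dt,\qquad0\le D_s\le2s|\xi| .
\end{equation}
By Lemma~\ref{lem:shift}, $\E h(t)_\pm=\E(\xi+\theta t)_\pm+O(Td^{-1/5})$ for $|t|\le T$. Since $T^2d^{-1/5}\to0$, we obtain, uniformly in $s$,
\[
\E D_s=2\int_0^s\E(|\xi|-\theta t)_+\,\mathrm dt+o(1)=\frac{\E\xi^2-\E(|\xi|-\theta s)_+^2}{\theta}+o(1).
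\]
Using $(|\xi|-\theta s)_+\le\xi^2/(4\theta s)$ and \eqref{eq:xi}, we conclude that
\begin{equation}\label{eq:moments}
1-\frac{6}{\theta s^2}-o(1)\le\E D_s\le1+o(1),\qquad\E D_s^2\le4\theta s^2 .
\end{equation}

\noindent\textbf{Proof of $(i)$ --}
By \eqref{eq:dual}, $\Delta=\E_gD$, where $D:=F(0)-\inf F\in[0,\|g\|^2]$. We have $D=D_T$ unless $h(T)<0$ or $h(-T)>0$. By Lemma~\ref{lem:shift}, up to a negligible term,
\[
\PP[h(T)<0]\le2\,\PP[\xi+R_T<-\theta_0d^{1/20}].
\]
The right side is negligible by Markov's inequality, because every moment of $\xi+R_T$ is bounded. The event $h(-T)>0$ is negligible in the same way. By Cauchy--Schwarz, the first two moments of $D$ and $D_T$ agree up to negligible terms. Now \eqref{eq:moments} with $s=T$ gives $\E\Delta=1+o(1)$ and $\E\Delta^2\le\E D^2=O(T^2)=o(p)$.

\medskip\noindent\textbf{Proof of $(ii)$ --}
Take $s:=\tau^{-1/4}\theta^{-1/2}$, which is at most $T$ for large $d$. The point $z:=\Pi_{C'}g$ lies in $C$ and has $|\langle w,z\rangle|\le\tau\|z\|/\sqrt p$. For $|t|\le s$, Fact~\ref{fact:cones} gives
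\[
\|z\|^2=2\langle g+tw,z\rangle-\|z\|^2-2t\langle w,z\rangle\le F(t)+2s\tau\|z\|/\sqrt p .
\]
Minimize over $t$ and average over $g$, using $\E_g\|z\|\le\sqrt{\delta(C')}\le\sqrt{\theta p}$. This yields
\[
\delta(C)-\delta(C')\ge\E_gD_s-2\tau^{3/4}.
\]
By \eqref{eq:moments}, $\E D_s\ge1-6\sqrt\tau-o(1)$ and $\E D_s^2\le4/\sqrt\tau$. Jensen's inequality and the bound $e^{-y}\le1-y+y^2/2$ for $y\ge0$ now give
\[
\E\, e^{-\tau[\delta(C)-\delta(C')]}\le e^{2\tau^{7/4}}\,\E e^{-\tau D_s}\le\exp\big\{-\tau\big(1-8\sqrt\tau-2\tau^{3/4}-o(1)\big)\big\}.
\]
For large $d$ this is at most $e^{-\tau(1-11\sqrt\tau)}$. \qed

\subsection{A change of measure: proof of Lemma~\ref{lem:shift}}\label{sec:shift}

We show that shifting $g$ by $tw(x)$ has nearly the same effect on the law of $(g,x)$ as slightly changing the covariance of $x$.

\medskip\noindent\textbf{Typical values --}
Let $\mathcal Y$ be the set of $y=(Y,y_0)\in V$ for which each of
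\[
\|Y\|_\op,\qquad|y_0|,\qquad\big|\|y\|-\sqrt p\,\big|,\qquad\big|\|\Pi y\|-\sqrt{\theta p}\,\big|
\]
is at most $d^{3/5}$. These four functions are $1$-Lipschitz and have mean $O(\sqrt d)$ at $y=g$, by Fact~\ref{fact:conc}. Outside a negligible event they are therefore all at most $d^{3/5}/2$ at $y=g$.

Let $\mathcal X:=\{x'\in\R^d:|\|x'\|^2/d-1|\le d^{-1/3}\}$. By Fact~\ref{fact:conc} again, outside a negligible event $x$ obeys the stronger bound $|\|x\|^2/d-1|\le d^{-2/5}$. For $x'\in\mathcal X$,
\begin{equation}\label{eq:w}
\|w(x')\|^2=\frac{\|x'\|^4-2\|x'\|^2+d+2}{2p}=1+O(d^{-1/3}).
\end{equation}
For $y\in\mathcal Y$ put $B:=tY/\sqrt{2p}$ and $\Sigma_y:=(\Id-2B)^{-1}$. This matrix is positive definite, since
\begin{equation}\label{eq:B}
\|B\|_\op\le d^{-7/20},\qquad\|B\|_F^2=\frac{t^2(\|y\|^2-y_0^2)}{2p}=\frac{t^2}{2}\big(1+O(d^{-2/5})\big).
\end{equation}
For $y\notin\mathcal Y$ put $\Sigma_y:=\Id$.

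\medskip\noindent\textbf{Two nearly equal densities --}
Let $Q_1$ be the law of $(g+tw(x),\,x)$ and $Q_2$ the law of $(g,\,\Sigma_g^{1/2}x)$. Both give negligible mass to the complement of $\mathcal Y\times\mathcal X$. For $Q_1$ this is because $\|tw(x)\|\le2T\le d^{3/5}/2$ when $x\in\mathcal X$. For $Q_2$ it is because $\|\Sigma_g-\Id\|_\op=O(d^{-7/20})=o(d^{-1/3})$.

At a point $(y,x')\in\mathcal Y\times\mathcal X$ we have $t\langle y,w(x')\rangle={x'}^\top Bx'-\Tr B+ty_0/\sqrt p$. The densities of $Q_1$ and $Q_2$ at this point, with respect to the law of $(g,x)$, are therefore
\[
\frac{e^{t\langle y,w(x')\rangle}}{e^{t^2\|w(x')\|^2/2}}\qquad\text{and}\qquad\frac{e^{t\langle y,w(x')\rangle}}{Z(y)},\qquad\text{where }Z(y):=\E_xe^{t\langle y,w(x)\rangle}.
\]
Since $-\frac12\log(1-2\lambda)-\lambda=\lambda^2+O(|\lambda|^3)$ near $0$, \eqref{eq:B} gives
\[
\log Z(y)=\frac{ty_0}{\sqrt p}-\frac12\log\det(\Id-2B)-\Tr B=\frac{t^2}{2}+O(T^2d^{-7/20}).
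\]
Together with \eqref{eq:w}, this shows that the ratio of the two densities is $1+O(T^2d^{-1/3})=1+O(d^{-1/5})$ on $\mathcal Y\times\mathcal X$.

Let $H(y,x'):=\langle w(x'),\Pi y\rangle$. As $|H(y,x')|\le\|w(x')\|\,\|y\|$, its second moment under $Q_1$ and $Q_2$ is at most polynomial in $d$. By Cauchy--Schwarz, the complement of $\mathcal Y\times\mathcal X$ contributes negligibly to the integral of $f(H)$ under either law. Under $Q_1$, the law of $H$ is that of $h(t)$. Hence
\[
\E f(h(t))=\big(1+O(d^{-1/5})\big)\,\E f\big(H(g,\Sigma_g^{1/2}x)\big)+\text{a negligible term}.
\]

\noindent\textbf{The new covariance shifts $\xi$ by $\theta t$ --}
It remains to bound
\[
R_t:=H(g,\Sigma_g^{1/2}x)-\xi-\theta t .
\]
On the negligible event $g\notin\mathcal Y$ we have $|R_t|\le T$. Now fix $g\in\mathcal Y$. Write $\Sigma=\Sigma_g$, $\Pi g=(P,b)$ and $A:=P/\sqrt{2p}$. Since $\|\Pi g\|\le\|g\|$, we have $\|A\|_F\le1$ and $|b|=O(d)$. As $\xi=H(g,x)$,
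\[
R_t=x^\top Mx-\theta t,\qquad M:=\Sigma^{1/2}A\Sigma^{1/2}-A,\qquad\|M\|_F=O(\|B\|_\op)=O(d^{-7/20}).
\]
From $\Sigma-\Id=2B+4B^2\Sigma$ we get
\[
\Tr M=2\Tr[AB]+O(\|B\|_\op\|B\|_F)=2\Tr[AB]+O(d^{-3/10}).
\]
Finally, $\langle\Pi g,g\rangle=\|\Pi g\|^2$ because $C$ is a cone. So
\[
2\Tr[AB]=\frac tp\Tr[PG]=\frac tp\big(\|\Pi g\|^2-bg_0\big)=\theta t+O(Td^{-2/5}).
\]
Given $g\in\mathcal Y$, the quadratic polynomial $R_t$ thus has mean $O(d^{-3/10})$ and variance $2\|M\|_F^2=O(d^{-7/10})$. Fact~\ref{fact:hyper} gives $\|R_t\|_{L^k}=O(d^{-3/10})$ for each fixed $k$, which completes the proof. \qed

\appendix
\section{Three classical facts}\label{app}

\begin{fact}[Projection onto a cone \cite{Rock,ALMT}]\label{fact:cones}
Let $C$ be a closed convex cone with polar $C^\circ:=\{y:\langle y,z\rangle\le0\text{ for all }z\in C\}$. The map $\Pi_C$ is $1$-Lipschitz, $\langle\Pi_Cy,y\rangle=\|\Pi_Cy\|^2$, and
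\[
\|\Pi_Cy\|=\dist(y,C^\circ)=\max\{\langle y,z\rangle:z\in C,\ \|z\|\le1\}.
\]
In particular $2\langle y,z\rangle-\|z\|^2\le\|\Pi_Cy\|^2$ for $z\in C$. The function $y\mapsto\|\Pi_Cy\|^2$ is convex, with gradient $2\Pi_Cy$. The polar of $C\cap w^\perp$ is the closure of $C^\circ+\R w$.
\end{fact}

\begin{fact}[Gaussian concentration \cite{BLM,Ver}]\label{fact:conc}
If $X$ is a $1$-Lipschitz function of a standard Gaussian vector, then $\Var X\le1$ and $\PP[|X-\E X|\ge s]\le2e^{-s^2/2}$ for $s\ge0$. A standard Gaussian element $G$ of $\Sd$ has $\E\|G\|_\op^2=O(d)$.
\end{fact}

\begin{fact}[Hypercontractivity {\cite[Chapter~5]{Janson}}]\label{fact:hyper}
If $X$ is a polynomial of degree at most $2$ in a Gaussian vector, then $\|X\|_{L^k}\le(k-1)\|X\|_{L^2}$ for all $k\ge2$.
\end{fact}

\end{document}
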